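\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Loss}{\mathsf{Loss}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\clip}{clip}

\title{Selling to Many No-Regret Buyers Without a Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller runs an auction in each of $T$ rounds, and $n$ buyers choose their bids with mean-based learning algorithms. Braverman, Mao, Schneider and Weinberg showed that the seller can collect almost the entire welfare from a single such buyer. Their theorem has been extended to one buyer with adversarial values, and to several i.i.d.\ buyers with a known prior. We prove it for any number of buyers with no distributional assumption, and we determine how the seller's loss depends on the parameter $\gamma$ of the mean-based guarantee.
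\begin{itemize}
\item One non-adaptive, anonymous, monotone strategy collects the welfare up to $\eps T$ on every sequence of value profiles. It makes a single random choice at the start. If the rounds are i.i.d., it needs no randomness, even when the buyers are asymmetric and correlated and the prior is unknown.
\item For any joint prior on a known finite set of values, the seller can lose only $O(\gamma^{1/2}T)$. The exponent is optimal, even for i.i.d.\ buyers with two values.
\item An adaptive seller collects almost the entire welfare in arbitrary combinatorial auctions, even when the valuations are chosen adaptively. If buyers put total probability at most $\gamma$ on poorly performing bids, the loss is $O(\gamma^{1/3}T)$. This exponent is optimal too.
\end{itemize}
\end{abstract}

\section{Introduction}

Suppose that the participants in a repeated auction hand their bidding over to learning algorithms. Many standard algorithms, such as Multiplicative Weights, are \emph{mean-based}: they seldom use a bid whose cumulative payoff is far behind that of another bid. Braverman, Mao, Schneider and Weinberg~\cite{BMSW18} found that a seller can exploit this completely. If one mean-based buyer draws a fresh value in every round, the seller can earn a $1-\eps$ fraction of the expected welfare, less $o(T)$.

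Competition makes the seller's task harder. A lone buyer can simply be given the item in every round. With several buyers, the seller must find out who values it most, and still leave that buyer with no surplus. Moreover, what each buyer learns depends on how the others bid, so one buyer's errors can cause larger errors in the rest. Cai, Weinberg, Wildenhain and Zhang~\cite{CWWZ23} overcame these difficulties when all buyers draw independently from the same finitely supported distribution, which the seller knows. This leaves the general question: \textbf{can a seller extract the full welfare from several mean-based buyers with arbitrary values, and how small can the loss be made?}

Our main result, Theorem~\ref{thm:main}, answers the first part. For every $n$ and $\eps$ there is a strategy that loses at most $\eps T$ on every sequence of value profiles in $[0,1]^n$. It keeps all the restrictions that the earlier constructions place on the seller. The auctions are fixed before the first round, treat the buyers symmetrically, are monotone, and never charge more than $1$ for the item. In almost all rounds it runs a smoothed first-price auction in which the bid attached to each option slowly rises.

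For the second part, recall that a $\gamma$-mean-based buyer rarely uses a bid that is more than $\gamma T$ behind the best one. In the model of~\cite{BMSW18,CWWZ23}, with finitely many values and i.i.d.\ rounds, we show that the optimal worst-case loss has order $\gamma^{1/2}T$. When an adversary chooses the values adaptively, the order becomes $\gamma^{1/3}T$, under a slightly stronger form of the mean-based guarantee. The strategy behind the last bound does not need values to be one-dimensional. In summary:
\begin{enumerate}
\item A non-adaptive, anonymous, monotone seller can extract the full welfare from any number of buyers with arbitrary values (Theorem~\ref{thm:main}).
\item With i.i.d.\ rounds and a known finite set of values, such a seller can achieve loss $O(\gamma^{1/2}T)$ for every joint prior, and no seller can improve the exponent (Theorems~\ref{thm:finite} and~\ref{thm:finitelb}).
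\item An adaptive seller can achieve loss $O(\gamma^{1/3}T)$ against strongly mean-based buyers with adaptively chosen combinatorial valuations, and no seller can improve the exponent (Theorems~\ref{thm:adaptive} and~\ref{thm:adaptivelb}).
\end{enumerate}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:example} states the theorems and explains them on an example, and Section~\ref{sec:conclusion} lists what remains open. The proofs are in the appendices.

\subsection{Related Work}

Two papers extend the full-welfare theorem of~\cite{BMSW18}. Deng, Schneider and Sivan~\cite{DSS19a} allow a \emph{single} buyer to have adversarial, even adaptively chosen, values. They use $\mathrm{poly}(1/\eps)$ options and show that $\Omega(1/\eps)$ are needed. Cai et al.~\cite[Theorem 4]{CWWZ23} treat $n$ \emph{i.i.d.}\ buyers. Their auction uses the prior during its setup phases and charges up to twice the largest value. Theorems~\ref{thm:finite} and~\ref{thm:main} each imply their result. We know of no earlier full-welfare theorem for mean-based buyers who are asymmetric or correlated, or who have combinatorial valuations. The classical extraction theorem of Cr\'emer and McLean~\cite{CM88} concerns rational buyers and needs a known, suitably correlated prior.

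We borrow several ideas. Options that are first attractive and later overpriced come from~\cite{BMSW18} and are also used in~\cite{DSS19a}. Moving each option through all the bid levels in turn is the design of~\cite{CWWZ23}. That any bounded sequence looks stationary at a random time scale is known from work on prediction~\cite{Drucker13,QV19}. Our smooth allocation rules are versions of the exponential mechanism~\cite{MT07}, and the prices in Appendix~\ref{app:adaptive} resemble those of a cost-function market maker~\cite{ACV13}. The main new ingredients are a way to start the process without a prior, and arguments that control how errors pass between the buyers.

Other work studies how to exploit learners in general games~\cite{DSS19b,SV26}, how to design bidding algorithms that cannot be exploited~\cite{BMSW18,Zhao26,CLWZ26}, and how small $\gamma$ can be under bandit feedback~\cite{DK26}.

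\section{Model and Preliminaries}\label{sec:model}

There are $n$ buyers and $T$ rounds, with one item for sale in each round. Every buyer has arms $0,1,\dots,K$. In round $t$ the seller first fixes an auction. Each buyer $i$ then receives a value $v_{i,t}\in[0,1]$, and the buyers simultaneously pull arms $k_{1,t},\dots,k_{n,t}$. The auction maps each profile of arms to allocation probabilities $a_{i,t}$ and payments $p_{i,t}$, with
\[
\textstyle\sum_i a_{i,t}\le 1,\qquad 0\le p_{i,t}\le a_{i,t},\qquad a_{i,t}=0\ \text{ if buyer $i$ pulls arm }0 .
\]
In the terms of~\cite{BMSW18}, every nonzero arm has maximum bid $1$, as in their full-welfare construction.

An auction is \emph{monotone} if $a_{i,t}$ and $p_{i,t}$ are nondecreasing in buyer $i$'s arm. It is \emph{anonymous} if it is invariant under relabeling the buyers. A strategy for the seller has these properties if all its auctions do. It is \emph{non-adaptive} if it chooses all $T$ auctions, possibly at random, before round $1$.

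Values are \emph{oblivious} if they form an arbitrary sequence that is fixed before any random choices are made. They are \emph{stochastic} if the profiles $(v_{1,t},\dots,v_{n,t})$ are fresh independent draws from a distribution $\D$ on $[0,1]^n$, which need not be a product. They are \emph{adaptive} if an adversary picks them after seeing the past and the current auction.

\subsection{Mean-based buyers}

The cumulative reward of arm $k$ for buyer $i$ at value $v$ is
\[
\sigma_{i,k,t}(v)=\sum_{s\le t}\big(v\cdot a_{i,s}(k,k_{-i,s})-p_{i,s}(k,k_{-i,s})\big).
\]

\begin{definition}\label{def:mb}
Arm $k$ \emph{trails} for buyer $i$ in round $t$ if
$\sigma_{i,k,t-1}(v_{i,t})<\max_{k'}\sigma_{i,k',t-1}(v_{i,t})-\gamma T$.
Pulling a trailing arm is a \emph{mistake}. A buyer is \emph{$\gamma$-mean-based} if each trailing arm is pulled with probability at most $\gamma$, and \emph{strongly $\gamma$-mean-based} if the total probability of a mistake is at most $\gamma$. These probabilities are conditional on the past, the current auction and the current values.
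\end{definition}

The first notion is the contextual definition of~\cite{BMSW18}, in the form used in~\cite{CWWZ23}.\footnote{If the conditions hold only outside an event of probability $\pi$, as is usual with bandit feedback, our upper bounds grow by $O(n\pi T)$. To see this, couple each buyer with one who pulls a best arm whenever the condition would fail.} As in those papers, $\sigma$ counts all past rounds, whatever the buyer's value was at the time. A $\gamma$-mean-based buyer makes a mistake with probability at most $K\gamma$. So for fixed $K$ and $\gamma\to0$ the two notions describe the same algorithms, and they differ only when we ask about rates.

\subsection{Welfare and loss}

We measure a strategy by the expected gap between the optimal welfare and the revenue:
\[
\Loss=\E\Big[\sum_{t=1}^T\Big(\max_i v_{i,t}-\sum_i p_{i,t}\Big)\Big].
\]

\subsection{Combinatorial valuations}\label{sec:comb}

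Theorem~\ref{thm:adaptive} holds in a wider model. Each buyer receives one of $d$ bundles or nothing, written $0$. The set $\F\subseteq\{0,\dots,d\}^n$ of feasible allocations is closed under replacing a coordinate by $0$, and contains every allocation that serves just one buyer. A valuation is any vector $v\in[0,1]^d$, with the convention $v(0)=0$. An auction maps arms to a distribution on $\F$ and to payments $0\le p_i\le\|a_i\|_1$, where $a_i\in[0,1]^d$ lists the probabilities that buyer $i$ gets each bundle. Rewards are $\langle v,a_i\rangle-p_i$, and the optimal welfare of a round is $\max_{S\in\F}\sum_i v_{i,t}(S_i)$. A single item is a special case with $d=1$.

\section{An Illustrative Example}\label{sec:example}

Take two independent buyers. The first has value $1/2$ or $1$, and the second has value $1/4$ or $3/4$, each with equal probability. The expected welfare per round is $13/16$. The discussion in this section is informal, and the proofs do not rely on it.

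\subsection{Known Values and Rising Bids}

Divide time into phases of $R$ rounds and run a first-price auction with random tie-breaking. In each phase one new arm wakes up. It bids $1/4$ in its first phase, then $1/2$, then $3/4$, and $1$ from then on.

Assume for the moment that the second buyer always pulls an arm that bids her value. The four bids then win for the first buyer with probabilities $1/4$, $1/2$, $3/4$ and $1$. Suppose his value is $1/2$ and a fraction $s$ of the current phase has passed. The arms now bidding $1/4$, $1/2$ and $3/4$ have cumulative rewards
\[
sR/16,\qquad R/16,\qquad (1-3s)R/16 .
\]
So he also bids his value. The particular probabilities do not matter. An arm gains while its bid is below the value and loses afterwards, so its cumulative reward peaks when the two agree. Truthful bids in a first-price auction give the seller the whole $13/16$.

This argument assumes that the buyers were truthful in the past. At the start there is no past, so the seller creates one with a \emph{replay}. Each arm is given the outcomes of all the lower bids that it would already have made, played against the others' current bids. Bidding one's value is dominant in the replay. It therefore produces the right cumulative rewards without using the prior.

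Also, near the end of a phase two arms are almost tied. A buyer's choice between them changes the other buyer's rewards, and this can lengthen the next period of confusion. We therefore place a few \emph{lottery} rounds around each change of phase. In these rounds a buyer's outcome does not depend on the others at all.

\begin{theorem}\label{thm:finite}
Let $W\subset[0,1]$ be finite and let $T^{-1/2}\le\gamma\le1$. There is a deterministic, non-adaptive, anonymous, monotone strategy with $O(\gamma^{-1/2})$ arms, depending only on $n,W,\gamma,T$, with the following property. For stochastic values from any distribution on $W^n$, and any $\gamma$-mean-based buyers, $\Loss=O(\gamma^{1/2}T)$. The constants depend only on $n$ and $W$.
\end{theorem}

For instance, Multiplicative Weights with learning rate $T^{-1/2}$ is mean-based with $\gamma=T^{-1/2}\ln T$, and the loss is then $O(T^{3/4}\sqrt{\log T})$. The proof is in Appendix~\ref{app:finite}.

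The square root cannot be avoided. Suppose the first buyer's best arm at value $1$ has reward $\lambda T$. The seller can never take this back, because prices are at most $1$. By convexity, he can behave at value $1/2$ as if his value were smaller by about $\gamma/\lambda$ and remain mean-based. The seller thus loses about $\lambda+\gamma/\lambda$ per round. Appendix~\ref{app:lower} makes this precise.

\begin{theorem}\label{thm:finitelb}
For every $n$ there is $c>0$ such that the following holds whenever $\gamma\le c$ and $\ln((K+1)/\gamma)\le c\gamma^{3/2}T$. Let all values be independent and uniform on $\{1/2,1\}$. There is a strongly $\gamma$-mean-based algorithm such that, if all buyers use it, every strategy for the seller has $\Loss\ge c\gamma^{1/2}T$. This includes adaptive, non-anonymous and non-monotone strategies.
\end{theorem}

\subsection{Arbitrary Values and Non-Adaptive Auctions}

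If the values can lie anywhere in $[0,1]$, some value is nearly indifferent between two arms at every moment. Lottery rounds can no longer contain the confusion. We instead use a fine grid of bids and make the allocation a smooth function of them. The key step (Lemma~\ref{lem:stable}) shows that the error in a bid is at most a small term plus a \emph{linear} function of the errors made so far. Errors then grow at most exponentially, at a rate that does not depend on the grid. Refining the grid makes them as small as we like.

The example also used that different arms face the same competition at the same age. For an arbitrary sequence of values this is false. However, if the lengths of epochs and of the blocks within them are chosen at a random scale, a typical block has almost the same statistics as its epoch. The seller restarts with new arms in every epoch.

\begin{theorem}[Main theorem]\label{thm:main}
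For every $n$ and $\eps>0$ there are $K$, $T_0$ and $\gamma>0$ such that the following holds for all $T\ge T_0$. There is a randomized, non-adaptive, anonymous, monotone strategy with $K$ nonzero arms that has $\Loss\le\eps T$ for all oblivious values and all $\gamma$-mean-based buyers. There is also a deterministic such strategy that has $\Loss\le\eps T$ for stochastic values from every distribution on $[0,1]^n$.
\end{theorem}

In particular, the theorem applies for large $T$ to any buyers who are $o(1)$-mean-based. It is proved in Appendix~\ref{app:main}.

\subsection{Arbitrary Valuations and Adaptive Auctions}

A seller who sees past bids need not rely on stationarity. Let $X$ be the total allocation that an arm would have brought a buyer so far. The seller sets this arm's price per unit to $X/L$, for a parameter $L$. The arm's cumulative reward is then
\[
vX-\frac{X^2}{2L}=\frac{Lv^2}{2}-\frac L2\Big(v-\frac XL\Big)^2,
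\]
whatever the other buyers have done. If the arms are dense enough, the buyer picks a price within about $\sqrt{\gamma T/L}$ of the value. Setting up the arms takes about $L$ rounds, and $L=\gamma^{1/3}T$ balances the two losses. The same idea works with one counter for each bundle.

\begin{theorem}\label{thm:adaptive}
In the model of Section~\ref{sec:comb}, let $1/T\le\gamma\le1$. There is a deterministic adaptive strategy with $\exp(O(d\gamma^{-2/3}))$ arms that has $\Loss=O(n^2d\,\gamma^{1/3}T)$ for all adaptive valuations and all strongly $\gamma$-mean-based buyers. For a single item it is monotone.
\end{theorem}

The number of arms does not depend on $T$. Taking $\gamma$ to be a small constant therefore gives loss at most $\eps T$, for large $T$, against any $o(1)$-mean-based buyers.

\begin{theorem}\label{thm:adaptivelb}
There is an absolute constant $c>0$ such that the following holds for a single item and every $n$, whenever $\gamma\le c$ and $\ln((K+1)/\gamma)\le c\gamma^{4/3}T$. There are strongly $\gamma$-mean-based buyers and adaptive values against which every strategy has $\Loss\ge c\gamma^{1/3}T$.
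\end{theorem}

These two theorems are proved in Appendices~\ref{app:adaptive} and~\ref{app:lower}.

\section{Conclusion and Future Directions}\label{sec:conclusion}

Extracting the full welfare from mean-based buyers does not require symmetry, independence, a prior, or one-dimensional values. For a fixed number of buyers, the best exponent of $\gamma$ in the loss is $1/2$ for stochastic values from a finite set. It is $1/3$ for adaptive values and strongly mean-based buyers.

Several questions remain. Against arbitrary values, our strategies use either one random choice or adaptivity. We do not know whether a monotone strategy can do without both when $n\ge2$. The number of arms in Theorems~\ref{thm:main} and~\ref{thm:adaptive} is independent of $T$ but very large, and this is why the rate in Theorem~\ref{thm:adaptive} needs the strong form of Definition~\ref{def:mb}. Do $\mathrm{poly}(n/\eps)$ arms suffice, as they do for one buyer~\cite{DSS19a}? Our lower bounds use that the largest value equals the cap on prices, so a higher cap might allow faster rates. Finally, like the earlier full-welfare results, ours need buyers who are willing to consider overbidding. They do not address the barriers found in~\cite{CWWZ23} for buyers who never overbid.

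\appendix

\section{The optimal rate for a finite set of values}\label{app:finite}

This appendix proves Theorem~\ref{thm:finite}. Add $0$ to $W$ and write $W=\{0=w_0<w_1<\dots<w_m\}$, where we may assume $m\ge1$. Let $\Delta=\min_{0\le h<m}(w_{h+1}-w_h)$. Put $w_h=0$ for $h<0$ and $w_h=w_m$ for $h>m$. For a bid $\beta$ and a vector $y$ of competing bids, the first-price allocation is
\[
A(\beta;y)=\frac{\mathbf 1[\beta>0\text{ and }\beta\ge y_j\text{ for all }j]}{1+|\{j:y_j=\beta\}|}.
\]
Set
\begin{gather*}
R=\lceil\sqrt\gamma\,T\rceil,\qquad K=m+1+\lceil T/R\rceil,\qquad \lambda=\ln(2nmT),\\
Z=\sqrt{R\lambda}+2nK\gamma R+2\lambda,\qquad B=\lfloor n(\gamma T+2mZ)/\Delta\rfloor+1 .
\end{gather*}
Since $\gamma\ge T^{-1/2}$, we have $R\lambda/(\gamma T)^2\le2\lambda T^{-1/4}=O(1)$ and $\lambda=O(\gamma T)$. Also $KR=O(T)$. Hence $Z$ and $B$ are $O(\gamma T)$.

\paragraph{The strategy.} Arm $k$ starts at \emph{level} $m-K+k$. An arm of level $\ell$ has \emph{bid} $w_\ell$, and $y$ denotes the bids of the arms pulled by the other buyers. Arms of negative level get nothing and pay nothing. For arms of level $\ell\ge0$ the schedule is as follows, cut off after $T$ rounds.
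\begin{enumerate}
\item \textbf{Opening.} For $(2m+1)B$ rounds, the allocation is $\frac{2\ell+1}{(2m+1)n}$ and the payment is $\frac{2\sum_{h=0}^{\ell-1}w_h+w_\ell}{(2m+1)n}$.
\item \textbf{Replay.} For each $h=1,\dots,m-1$ there is a block of $R$ rounds. In it, arms with $\ell>h$ get $A(w_h;y)$ and pay $w_hA(w_h;y)$. The other arms get nothing.
\item \textbf{Phases.} The following steps repeat.
\begin{enumerate}
\item In an \emph{auction block} of $R$ rounds, the allocation is $A(w_\ell;y)$ and the payment is $w_\ell A(w_\ell;y)$.
\item In $B$ \emph{lottery rounds}, the allocation is $1/n$ and the payment is $w_\ell/n$.
\item Every arm's level rises by one, and $B$ more lottery rounds follow.
\end{enumerate}
\end{enumerate}
These auctions are anonymous and monotone. The replay is feasible because no buyer gets more than in the first-price auction with the same bids. Arm $0$ always has negative level, and each of the levels $0,\dots,m$ is always occupied. Below, ``block'' refers to both replay blocks and auction blocks.

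Let $x_i(h)=\E_{v\sim\D}A(w_h;v_{-i})$. Let $\mathcal G$ be the event that both of the following hold.
\begin{itemize}
\item For every $i\in[n]$, $h\in[m]$, block and $s$, the sum of $A(w_h;v_{-i,t})$ over the first $s$ rounds of the block is within $\sqrt{R\lambda}$ of $sx_i(h)$.
\item In every block, at most $2nK\gamma R+2\lambda$ rounds contain a mistake.
\end{itemize}
By Hoeffding's inequality the first condition fails with probability at most $2nmTe^{-2\lambda}$. Given the past, a round contains a mistake with probability at most $nK\gamma$. So the number $N$ of such rounds in a block satisfies $\E e^N\le e^{2nK\gamma R}$, and the second condition fails with probability at most $Te^{-2\lambda}$. Thus $\Pr[\mathcal G]\ge1-1/T$.

\begin{lemma}\label{lem:truthful}
On $\mathcal G$, in every round of every block, each arm whose bid differs from a buyer's value trails for that buyer.
\end{lemma}

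\begin{proof}
We use induction on the round. Fix a buyer $i$ with value $v=w_j$, where $0\le j\le m$. We compare every arm with the arm of level $j$.

Consider first the opening and lottery rounds. An arm now at level $\ell\ge0$ has earned exactly
\[
\Lambda_\ell=\frac Bn\Big(2\sum_{h=0}^{\ell-1}(v-w_h)+(v-w_\ell)\Big)
\]
in these rounds, and an arm of negative level has earned $\Lambda_\ell=0\le\Lambda_0$. For $\ell\ge0$ we have $\Lambda_{\ell+1}-\Lambda_\ell=\frac Bn(2v-w_\ell-w_{\ell+1})$. It follows that $\Lambda_j-\Lambda_\ell\ge B\Delta/n$ whenever $w_\ell\ne v$.

In each replay round, the arm of level $j$ earns at least as much as any other arm, since it is served exactly when $w_h<v$. As $B\Delta/n>\gamma T$, this proves the claim during the replay.

Now let the round lie in an auction block. By induction, bids equalled values in all earlier block rounds that contained no mistake. So for any prefix of a block that has already been played, of length $s$ say, the sum of $A(w_h;y)$ over the prefix is within $Z$ of $sx_i(h)$. Put $V=R\sum_{h=1}^{j-1}(v-w_h)x_i(h)$. The arm of level $j$ has been through one full block at each of the prices $w_1,\dots,w_{j-1}$, and has earned zero in all other block rounds. Its reward from blocks is therefore at least $V-mZ$. Any arm has been through at most one block at each of these prices, and has earned at most zero in all other block rounds. Its reward from blocks is at most $V+mZ$. Hence an arm with $w_\ell\ne v$ is behind by at least $B\Delta/n-2mZ>\gamma T$.
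\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
On $\mathcal G$, a round of an auction block with no mistake has revenue $\max_iv_{i,t}$, by Lemma~\ref{lem:truthful}. Any other round loses at most $1$. Therefore
\[
\Loss\le(2m+1)B+mR+2B\lceil T/R\rceil+nK\gamma T+1=O(\sqrt\gamma\,T).\qedhere
\]
\end{proof}

\section{Full welfare from arbitrary values}\label{app:main}

This appendix proves Theorem~\ref{thm:main}. We assume $\eps\le1/2$ and obtain loss $5\eps T$, which suffices. The constants $c,C,C_1,C_2$ are positive and depend only on $n$ and $\eps$.

\subsection{The strategy}

Let $\theta=\eps/\ln(n/\eps)$ and $\phi(\beta)=e^{\beta/\theta}-1$. In this appendix the allocation rule is
\[
A(\beta;y)=\frac{\phi(\beta)}{1+\phi(\beta)+\sum_j\phi(y_j)},\qquad \beta\in[0,1],\ y\in[0,1]^{n-1}.
\]
It is increasing in $\beta$, vanishes at $\beta=0$, and satisfies $\sum_iA(b_i;b_{-i})\le1$.

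\begin{lemma}\label{lem:smooth}
For all bids in $[0,1]$,
\begin{enumerate}
\item[(a)] $\sum_ib_iA(b_i;b_{-i})\ge\max_ib_i-2\eps$;
\item[(b)] $A(\beta;y)\ge c\beta$;
\item[(c)] $|\partial_\beta A(\beta;y)-\partial_\beta A(\beta;y')|\le C\|y-y'\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $b^*=\max_ib_i$ and assume $b^*\ge\eps$. The denominator is at least $e^{b^*/\theta}$. Its term $1$ and its terms with $b_i<b^*-\eps$ sum to at most $ne^{(b^*-\eps)/\theta}=\eps e^{b^*/\theta}$. So the left side is at least $(1-\eps)(b^*-\eps)$. For (b), the numerator is at least $\beta/\theta$ and the denominator is at most $ne^{1/\theta}$. Part (c) holds because $A$ is smooth on a compact cube.
\end{proof}

Let $N_0=\lceil3n/\eps\rceil$, $N=\lceil(N_0+1)/\eps\rceil$ and $N_1=N_0+1+N$. Let $M$ be a large integer, to be fixed at the end, and put
\[
Q=N_1M,\qquad J=M^3,\qquad K=Q^J,\qquad w=1-\eps,\qquad\delta=w/M .
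\]
For an integer $h$ let $\beta_h=\min\{\max\{h\delta,0\},w\}$. We take $\gamma<1/K$. We also assume that $K$ divides $T$. In general the seller idles for fewer than $K$ final rounds, which for large $T$ costs a negligible amount and at most doubles $\gamma$.

The seller draws $j$ uniformly from $\{0,\dots,J-1\}$. Time is split into $Q^j$ equal \emph{epochs}, and each epoch into $Q$ \emph{blocks} of $R=T/Q^{j+1}$ rounds. Write $L=MR$, so that an epoch has $N_1L$ rounds. Note that $\gamma T/R\le\gamma K<1$.

Each epoch owns $(N+1)M+1\le Q$ consecutive arms, and earlier epochs own higher arms. Arm $0$ and any spare arms come lowest. During an epoch, its own arms are \emph{current}. They start at levels $-NM,\dots,M$, in increasing order, and a current arm of level $g$ has bid $\beta_g$. Arms of earlier epochs are \emph{old} and have bid $w$. All remaining arms have bid $0$, get nothing and pay nothing. As before, $y$ denotes the other buyers' bids. An epoch has three stages.
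\begin{enumerate}
\item \textbf{Cool-down} ($N_0L$ rounds). Old arms get $1/n$ and pay $1/n$. Current arms get nothing.
\item \textbf{Replay} ($L$ rounds). A current arm of level $g$ gets $\frac1M\sum_{h=1}^gA(\beta_h;y)$ and pays $\frac1M\sum_{h=1}^g\beta_hA(\beta_h;y)$. An old arm gets the allocation of level $M$, and its payment equals its allocation.
\item \textbf{Sale} ($NM$ blocks). At the start of each block, every current arm rises one level. A current arm with bid $\beta$ gets $A(\beta;y)$ and pays $\beta A(\beta;y)$. An old arm gets $A(w;y)$ and pays $A(w;y)$.
\end{enumerate}
Once $j$ is drawn, all the auctions are fixed. They are anonymous and monotone. The replay is feasible because buyer $i$ gets at most $A(b_i;b_{-i})$.

\subsection{Bids stay close to values}

Fix an epoch. Everything in this subsection holds for every realization of the values and the pulled arms. Let $b_{i,t}$ be buyer $i$'s bid and let $u_{i,t}=\min\{v_{i,t},w\}$ be the \emph{capped value}. For rounds in the replay and the sale, define
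\[
e_t=\sum_i|b_{i,t}-u_{i,t}|,\qquad E_t=\frac1L\sum_{s\le t}e_s ,
\]
where the second sum starts at the beginning of the replay.

To measure how far the values are from stationary, let $z_t=(A(\beta_h;u_{-i,t}))_{i\in[n],h\in[M]}$. Let $x$ be the average of $z_t$ over the epoch and $z^I$ its average over a block $I$. Put
\[
\nu=\frac1M\sum_I\|z^I-x\|_\infty,\qquad \zeta=\frac{\gamma T}R+2\nu+\frac2M ,
\]
where $I$ ranges over the blocks of the epoch. For $h>M$ write $x_{i,h}=x_{i,M}$.

\begin{lemma}\label{lem:stable}
Let $t$ be a round of the replay or the sale, other than the first $R$ rounds of the replay. If buyer $i$ makes no mistake in round $t$, then $|b_{i,t}-u_{i,t}|\le C_1(\zeta^{1/3}+E_{t-1})$.
\end{lemma}

It is essential that $C_1$ does not depend on $M$.

\begin{proof}
Write $v=v_{i,t}$, $u=u_{i,t}$ and $\sigma_k=\sigma_{i,k,t-1}(v)$, and let $k$ be the arm pulled. If $v\ge w$ and $k$ has bid $w$, there is nothing to prove, so we exclude this case.

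\emph{Step 1: reduction to current arms.} If $v<w$, an old arm can have earned a positive reward only in its own replay and in the sale blocks where its level was in $[1,M-1]$. These are at most $2L$ rounds. In the latest cool-down it lost at least $N_0L\eps/n\ge3L$. Its cumulative reward is thus at most $-L<-\gamma T$, and it trails arm $0$. So $k$ is not old. All arms with bid $0$ have cumulative reward $0$, so we may assume that $k$ is current, with level $g\ge0$.

Let $k^*$ be the current arm of level $g^*=\lfloor u/\delta\rfloor\le M$. Put
\[
\rho=|\beta_g-\beta_{g^*}|,\qquad H=\delta|g-g^*|,\qquad\mu=\max\{\beta_g,\beta_{g^*}\}.
\]
Then $H\ge\rho$ and $\mu\ge\rho$. We have $|b_{i,t}-u|\le\rho+\delta$ and $\delta\le1/M\le\zeta^{1/3}$. So it suffices to bound $\rho$, and we may assume $\rho\ge4\delta$.

\emph{Step 2: the advantage of $k^*$.} We claim that any numbers $\xi_h\ge c\beta_h$ satisfy
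\begin{equation}\label{eq:adv}
\sum_{h=1}^{g^*}(v-\beta_h)\xi_h-\sum_{h=1}^{g}(v-\beta_h)\xi_h\ \ge\ \frac{c\mu\rho H}{16\delta}\ \ge\ \frac{cM\mu\rho H}{16}.
\end{equation}
Suppose $g<g^*$, and let $r=g^*-g=\rho/\delta=H/\delta\ge4$. For $h=g+q$ with $1\le q\le r$, we have $v-\beta_h\ge(r-q)\delta$ and $\beta_h\ge\mu q/r$. The left side is therefore at least $c\mu\delta(r^2-1)/6\ge c\mu\delta r^2/16$, as claimed.

Suppose $g>g^*$. Then $v<w$ by the exclusion above, so $v<\beta_{g^*+1}$. The left side is the sum of the nonnegative terms $(\beta_h-v)\xi_h$ over $g^*<h\le g$. At least $H/(2\delta)$ of these indices have $(h-g^*)\delta\ge H/2$, and hence $\beta_h\ge\beta_{g^*}+\rho/2$. For them, $\beta_h-v\ge\rho/4$ and $\beta_h\ge\mu/2$. This proves~\eqref{eq:adv}.

\emph{Step 3: rounds of the replay.} Apply~\eqref{eq:adv} with $\xi_h=A(\beta_h;y)$. Each earlier replay round added at least $c\rho^3/16$ to $\sigma_{k^*}-\sigma_k$, whatever the others bid. There were at least $R$ such rounds, and $k$ does not trail. So $\rho^3\le16\gamma T/(cR)\le16\zeta/c$.

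\emph{Step 4: rounds of the sale.} Let $\hat\sigma_k$ be the cumulative reward that $k$ would have if the other buyers had always bid their capped values. Let $\ell$ be the level at which $k$ started. Each of the $M$ replay blocks $I$ contributes $\frac RM\sum_{h=1}^{\ell}(v-\beta_h)z^I_{i,h}$ to $\hat\sigma_k$. Each completed sale block $I$ in which $k$ had level $h\ge1$ contributes $R(v-\beta_h)z^I_{i,h}$. Replacing $z^I$ by $x$ changes the contribution of a block by at most $R\|z^I-x\|_\infty$. The unfinished block contributes an amount within $R$ of the term $h=g$ below. Hence
\[
\Big|\hat\sigma_k-R\sum_{h=1}^g(v-\beta_h)x_{i,h}\Big|\le L\nu+R ,
\]
and likewise for $k^*$. By~\eqref{eq:adv} with $\xi_h=x_{i,h}$,
\begin{equation}\label{eq:ideal}
\hat\sigma_{k^*}-\hat\sigma_k\ge L\Big(\frac{c\mu\rho H}{16}-2\nu-\frac2M\Big).
\end{equation}

Next we account for the actual bids. For an earlier round $s$ of the replay or the sale, let
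\[
G_s(\beta)=(v-\beta)\big(A(\beta;b_{-i,s})-A(\beta;u_{-i,s})\big).
\]
The second factor vanishes at $0$, and by Lemma~\ref{lem:smooth}(c) its derivative is at most $Ce_s$ in absolute value. Also $v\le2u\le2(\mu+\delta)\le3\mu$. So for $\beta\in[0,\mu]$,
\[
|G_s'(\beta)|\le Ce_s(\beta+|v-\beta|)\le3C\mu e_s .
\]
Consider the contribution of round $s$ to $(\sigma_{k^*}-\sigma_k)-(\hat\sigma_{k^*}-\hat\sigma_k)$. In a sale round it is $G_s(\beta)-G_s(\beta')$, where $\beta,\beta'\in[0,\mu]$ are the bids that the two arms had then, and $|\beta-\beta'|\le H$. In a replay round it is $\pm1/M$ times a sum of at most $H/\delta=MH/w$ terms $G_s(\beta_h)$ with $\beta_h\le\mu$, each of absolute value at most $3C\mu e_sw$. In both cases it is at most $3C\mu He_s$ in absolute value.

Since $k$ does not trail, $\sigma_{k^*}-\sigma_k\le\gamma T$. Together with~\eqref{eq:ideal} this gives
\[
\frac{c\mu\rho H}{16}\le\zeta+3C\mu HE_{t-1}.
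\]
One of the two terms on the right is at least half of the left side. So either $\rho^3\le\mu\rho H\le32\zeta/c$, or $\rho\le96CE_{t-1}/c$.
\end{proof}

\begin{lemma}\label{lem:gronwall}
Let $\chi_t$ be the number of mistakes in round $t$. Summing over the replay and the sale of the epoch, $\sum_te_t\le C_2\big(N_1L\zeta^{1/3}+\sum_t\chi_t\big)$.
\end{lemma}

\begin{proof}
In the first $R$ rounds $e_t\le n$. Afterwards Lemma~\ref{lem:stable} gives
\[
E_t\le\Big(1+\frac{nC_1}L\Big)E_{t-1}+\frac{nC_1\zeta^{1/3}+\chi_t}L .
\]
There are at most $N_1L$ rounds, so the final value of $E_t$ is at most
\[
e^{nC_1N_1}\Big(\frac nM+nC_1N_1\zeta^{1/3}+\frac1L\sum_t\chi_t\Big).
\]
Multiply by $L$ and use $1/M\le\zeta^{1/3}$.
\end{proof}

\subsection{Choosing the time scale}

Let $\bar\nu$ and $\bar\zeta$ be the averages of $\nu$ and $\zeta$ over the epochs.

\begin{lemma}\label{lem:scale}
For oblivious values, $\E\bar\nu\le N_1\sqrt n/M$. For stochastic values, the same bound holds with $j$ fixed to $0$.
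\end{lemma}

\begin{proof}
The vectors $z_t\in[0,1]^{nM}$ do not depend on $j$. For $0\le r\le J$, split the rounds into $Q^r$ equal intervals, and let $z^{(r)}_t$ be the average of $z$ over the interval containing $t$. Put $D_r=\frac1T\sum_t\|z_t^{(r+1)}-z_t^{(r)}\|_2^2$. By the Cauchy--Schwarz inequality, $\bar\nu\le N_1\sqrt{D_j}$.

The partitions are nested, so the differences $z^{(r+1)}-z^{(r)}$ are orthogonal and $\sum_{r<J}D_r\le nM$. For uniform $j$ this gives $\E D_j\le nM/J=n/M^2$. For stochastic values and $j=0$, each coordinate of $z_t^{(1)}-z_t^{(0)}$ has mean $0$ and variance at most $1/R$. Here $R\ge Q^{J-1}\ge J$, so again $\E D_0\le n/M^2$. Jensen's inequality finishes both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cool-downs and replays take up at most $\eps T$ rounds. In a sale round every buyer pays at least their bid per unit. By Lemma~\ref{lem:smooth}(a), the revenue is then at least
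\[
\max_ib_{i,t}-2\eps\ \ge\ \max_iv_{i,t}-3\eps-e_t .
\]
The expected total number of mistakes is at most $nK\gamma T$. Summing Lemma~\ref{lem:gronwall} over the epochs and using the concavity of the cube root, we get
\[
\frac{\Loss}T\le4\eps+C_2\big((\E\bar\zeta)^{1/3}+nK\gamma\big).
\]
By Lemma~\ref{lem:scale}, $\E\bar\zeta\le K\gamma+(2N_1\sqrt n+2)/M$. Neither $C_2$ nor $N_1$ depends on $M$. Choose $M$ large, which fixes $K$, and then choose $\gamma$ small. The loss becomes at most $5\eps T$. The deterministic strategy is the one with $j=0$.
\end{proof}

\section{Full welfare in combinatorial auctions}\label{app:adaptive}

This appendix proves Theorem~\ref{thm:adaptive}. Let $\theta=\gamma^{1/3}$ and $L=\lceil\theta T\rceil\le2\theta T$. Write $z^+=\max\{z,0\}$ and $\clip(z)=\min\{z^+,1\}$, applied coordinatewise to vectors. Let $G(z)=\int_{-\infty}^z\clip(s)\,ds$.

\paragraph{The strategy.} For each buyer, every arm has a \emph{position} $z\in\mathbb R^d$ and a \emph{bid} $\clip(z)$. Initially the positions form a grid in $[-1-1/\theta,0]^d$ that contains the corners and has spacing at most $\alpha=\theta e^{-1/\theta^2}$. This takes $\exp(O(d/\theta^2))$ arms. Arm $0$ is the lowest corner.

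In each round the seller draws a tentative allocation. In the first $ndL$ rounds it gives a uniformly random bundle to a uniformly random buyer. Afterwards, if the pulled arms have bids $b_1,\dots,b_n$, it is $S\in\F$ with probability proportional to $\exp(\sum_ib_i(S_i)/\theta)$, where $b_i(0)=0$. Let $A_i(b_i;b_{-i})\in[0,1]^d$ list the probabilities that buyer $i$ tentatively gets each bundle. Define
\[
\Psi_i(z)=z+\tfrac1L\,A_i(\clip(z);b_{-i}).
\]
If buyer $i$ pulls the arm at position $z$, and $z'=\Psi_i(z)$, then the allocation and payment are
\[
a_i(h)=L\big((z'_h)^+-z_h^+\big)\quad(h\in[d]),\qquad p_i=L\sum_{h=1}^d\big(G(z'_h)-G(z_h)\big).
\]
After the round, \emph{every} arm of buyer $i$ moves from its position $z$ to $\Psi_i(z)$, computed with the others' actual bids.

We have $a_i\le A_i$ in each coordinate, so the seller can realize these probabilities by sometimes withholding a tentative bundle. Since $\clip$ is nondecreasing and $\clip(s)\le\mathbf 1[s>0]$,
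\begin{equation}\label{eq:pay}
\langle b_i,A_i\rangle\le p_i\le\|a_i\|_1 .
\end{equation}
Each coordinate of a position rises by at most $T/L\le1/\theta$ in total, so arm $0$ never receives anything. For a single item, $A_i$ is nondecreasing in $b_i$. The arms then keep their order, and $a_i$ and $p_i$ are nondecreasing in the position. So the strategy is monotone in that case.

\begin{lemma}\label{lem:dense}
At any time after the first $ndL$ rounds, for every buyer $i$ and every $v\in[0,1]^d$, some arm has a position $z$ with $\|z-v\|_\infty\le\theta$.
\end{lemma}

\begin{proof}
The first $ndL$ rounds translate the grid to the box $[-1/\theta,1]^d$. In each later round, coordinate $h$ of $A_i(b;b_{-i})$ has the form
\[
\pi_h=\frac{c_he^{b(h)/\theta}}{c_0+\sum_{h'=1}^dc_{h'}e^{b(h')/\theta}},
\]
with positive coefficients that depend on $b_{-i}$. The absolute values of its partial derivatives sum to at most $2\pi_h(1-\pi_h)/\theta\le1/\theta$. So $\Psi_i$ is $(1+\frac1{\theta L})$-Lipschitz in the $\ell_\infty$ norm. The composition of these maps up to the present round is therefore $e^{1/\theta^2}$-Lipschitz.

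Every point $y$ has a preimage under $\Psi_i$ in the box $y-[0,1/L]^d$, by Brouwer's theorem applied to $z\mapsto y-\frac1LA_i(\clip(z);b_{-i})$. Hence $v$ has a preimage under the composition in $[-1/\theta,1]^d$. Some arm was within $\alpha$ of this preimage, and that arm is now within $\alpha e^{1/\theta^2}=\theta$ of $v$.
\end{proof}

\begin{lemma}\label{lem:close}
After the first $ndL$ rounds, a buyer with valuation $v$ who makes no mistake has a bid $b$ with $\|b-v\|_2\le\theta\sqrt{d+2}$.
\end{lemma}

\begin{proof}
The initial positions are nonpositive, and allocations and payments telescope. So an arm at position $z$ has cumulative reward
\[
L\sum_h\big(v(h)z_h^+-G(z_h)\big)=\frac L2\|v\|_2^2-L\sum_hf(z_h,v(h)),
\]
where $f(s,u)=u^2/2-us^++G(s)$. For $u\in[0,1]$, the function $f(s,u)$ equals $u^2/2$ if $s<0$, equals $(s-u)^2/2$ if $0\le s\le1$, and equals $(1-u)^2/2+(s-1)(1-u)$ if $s>1$. In all cases
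\[
\tfrac12(\clip(s)-u)^2\le f(s,u)\le\tfrac12(s-u)^2 .
\]
Comparing the pulled arm with the arm from Lemma~\ref{lem:dense} gives $\frac L2\|b-v\|_2^2\le\frac L2d\theta^2+\gamma T$. Finally, $\gamma T\le L\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Each of the first $ndL$ rounds loses at most $n$. In a later round write $b(S)=\sum_ib_i(S_i)$, and let $\mathsf H\le n\ln(d+1)$ be the entropy of the tentative allocation. By~\eqref{eq:pay} the revenue is at least
\[
\E_S\,b(S)=\theta\ln\sum_{S\in\F}e^{b(S)/\theta}-\theta\,\mathsf H\ \ge\ \max_{S\in\F}b(S)-n\theta\ln(d+1).
\]
By Lemma~\ref{lem:close}, $\max_Sb(S)$ falls short of the optimal welfare by at most $n\theta\sqrt{d+2}$ plus the number of mistakes. Therefore
\[
\Loss\le n^2dL+nT\big(\theta\ln(d+1)+\theta\sqrt{d+2}+\gamma\big)=O(n^2d\,\theta T).\qedhere
\]
\end{proof}

\section{Lower bounds on the loss}\label{app:lower}

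The buyers in this appendix observe the allocation and payment of every arm, and use independent randomness. Fix a buyer and drop the index $i$. Let $U_t(u)=\max_k\sigma_{k,t}(u)$. This function of $u$ is nonnegative, nondecreasing and convex. So for $0\le\delta\le1/2$,
\begin{equation}\label{eq:slope}
U_t(1/2)-U_t(1/2-\delta)\le2\delta\,U_t(1).
\end{equation}
Since $0\le p\le a\le1$, we also have $0\le U_t(1)-U_{t-1}(1)\le1$.

Put $\eta=4\ln((K+1)/\gamma)/(\gamma T)$. We say that the buyer \emph{plays as $u$} in round $t$ if arm $k$ is pulled with probability proportional to $\exp(\eta\sigma_{k,t-1}(u))$. Let
\[
\Phi_t(u)=\frac1\eta\ln\Big(\frac1{K+1}\sum_ke^{\eta\sigma_{k,t}(u)}\Big),
\]
so that $\Phi_0=0$. We need the usual properties of Multiplicative Weights (see~\cite{AHK12}).

\begin{lemma}\label{lem:hedge}
For every $u\in[0,1]$ and $t$, we have $U_t(u)-\gamma T/4\le\Phi_t(u)\le U_t(u)$. If the buyer plays as $u$ in round $t$, then:
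\begin{enumerate}
\item[(a)] with probability at least $1-\gamma$, the pulled arm $k$ has $\sigma_{k,t-1}(u)\ge U_{t-1}(u)-\gamma T/4$;
\item[(b)] given the past, the auction and the others' arms, $\E[ua-p]\ge\Phi_t(u)-\Phi_{t-1}(u)-\eta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $\Phi_t$ follow from $\ln(K+1)/\eta\le\gamma T/4$. The arms that violate (a) have total probability at most $Ke^{-\eta\gamma T/4}\le\gamma$. For (b), the reward $r=ua-p$ lies in $[-1,1]$, and $\Phi_t(u)-\Phi_{t-1}(u)=\frac1\eta\ln\E e^{\eta r}\le\E r+\eta/2$ by Hoeffding's lemma.
\end{proof}

\subsection{Stochastic values}

\begin{proof}[Proof of Theorem~\ref{thm:finitelb}]
Let $\delta=\sqrt\gamma/4$. For each buyer, let $\tau$ be the first $t$ with $U_t(1)>\sqrt\gamma\,T$, and let $\tau=T$ if there is none. With value $1$ the buyer plays as $1$. With value $1/2$ the buyer plays as $1/2-\delta$ in rounds $t\le\tau$, and as $1/2$ afterwards.

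This algorithm is strongly $\gamma$-mean-based. Only value $1/2$ with $t\le\tau$ needs checking. There $U_{t-1}(1)\le\sqrt\gamma\,T$. By Lemma~\ref{lem:hedge}(a) and~\eqref{eq:slope}, with probability at least $1-\gamma$ the pulled arm satisfies
\[
\sigma_{k,t-1}(1/2)\ge\sigma_{k,t-1}(1/2-\delta)\ge U_{t-1}(1/2)-\gamma T/2-\gamma T/4 .
\]

Let $\tilde v_t$ be the value that the buyer plays as, and let $\tilde r_t=\tilde v_ta_t-p_t$. The buyer's value is independent of the past, the auction and the others' arms. So Lemma~\ref{lem:hedge}(b) gives
\[
\E\sum_t\tilde r_t\ge\frac12\E\Big[\Phi_T(1)+\Phi_\tau(\tfrac12-\delta)+\Phi_T(\tfrac12)-\Phi_\tau(\tfrac12)\Big]-\frac{\eta T}2 .
\]
We have $U_\tau(1)\le\sqrt\gamma\,T+1$. Using~\eqref{eq:slope} and the bounds on $\Phi$, we obtain
\begin{equation}\label{eq:utility}
\E\sum_t\tilde r_t\ge\frac12\E\big[U_T(1)+U_T(\tfrac12)\big]-\gamma T-1-\frac{\eta T}2 .
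\end{equation}
The true utility is at least $\tilde r_t$, so this also shows that the algorithm has low regret.

The revenue in round $t$ is at most $\max_i\tilde v_{i,t}-\sum_i\tilde r_{i,t}$. Let $q$ be the probability that some buyer ends with $U_T(1)>\sqrt\gamma\,T$. In any round $t$, with probability at least $(1-q)2^{-n}$, every buyer has $t\le\tau$ and value $1/2$. In that case $\max_iv_{i,t}-\max_i\tilde v_{i,t}=\delta$, and this difference is never negative. Summing~\eqref{eq:utility} over the buyers,
\begin{align*}
\Loss&\ge(1-q)2^{-n}\delta T+\frac q2\sqrt\gamma\,T-n\Big(\gamma T+1+\frac{\eta T}2\Big)\\
&\ge\big(2^{-n-2}-n(\sqrt c+3c)\big)\sqrt\gamma\,T .
\end{align*}
The last step uses $\gamma\le c$ and $1\le\ln((K+1)/\gamma)\le c\gamma^{3/2}T$. A small enough $c$ completes the proof.
\end{proof}

\subsection{Adaptive values}

\begin{proof}[Proof of Theorem~\ref{thm:adaptivelb}]
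Buyers $2,\dots,n$ always have value $0$ and pull arm $0$, which never trails at that value. Consider buyer $1$. Let $N=\lceil\gamma^{-1/3}\rceil$ and $\delta=1/(4N)$, so that $\gamma^{1/3}/8\le\delta\le\gamma^{1/3}/4$. For $j\in[N]$ put $u_j=(2j-1)\delta$ and
\[
D_{j,t}=U_t(u_j+\delta)-2U_t(u_j)+U_t(u_j-\delta)\ge0 .
\]
Call $j$ \emph{flat} in round $t$ if $D_{j,t-1}\le\gamma T/2$. If the value is $u_j+\delta$ and $j$ is flat, the buyer plays as $u_j$. In all other cases the buyer plays as the true value.

This algorithm is strongly $\gamma$-mean-based. Indeed, let $j$ be flat and let $k$ be within $\gamma T/4$ of the best arm at $u_j$. Since $\sigma_{k,t-1}$ is affine,
\[
\sigma_{k,t-1}(u_j+\delta)=2\sigma_{k,t-1}(u_j)-\sigma_{k,t-1}(u_j-\delta)\ge U_{t-1}(u_j+\delta)-D_{j,t-1}-\gamma T/2 .
\]
So $k$ does not trail at $u_j+\delta$, and Lemma~\ref{lem:hedge}(a) applies.

After seeing the auction, the adversary picks the value in $\{\delta,2\delta,\dots,2N\delta\}\cup\{1\}$ that maximizes the value minus the expected payment. Call this maximum $\ell_t$, so that $\Loss=\E\sum_t\ell_t$. By Lemma~\ref{lem:hedge}(b), a buyer who plays as $u$ pays at most $u-(\Phi_t(u)-\Phi_{t-1}(u))+\eta/2$ in expectation. Considering the values $1$, $u_j$ and $u_j+\delta$, we get
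\begin{align}
\ell_t&\ge\Phi_t(1)-\Phi_{t-1}(1)-\eta/2,\label{eq:top}\\
\ell_t&\ge\Phi_t(u_j)-\Phi_{t-1}(u_j)-\eta/2+\delta\cdot\mathbf 1[j\text{ is flat in round }t]\qquad(j\in[N]).\label{eq:flat}
\end{align}

If $U_T(1)>\delta T$, summing~\eqref{eq:top} gives $\sum_t\ell_t\ge\delta T-\gamma T/4-\eta T/2$. Otherwise $U_t(1)\le\delta T$ for all $t$. The increments of $U_t$ along $0,\delta,\dots,2N\delta=1/2$ are nonnegative and nondecreasing. So by~\eqref{eq:slope},
\[
\sum_jD_{j,t}\le U_t(1/2)-U_t(1/2-\delta)\le2\delta^2T .
\]
In each round, therefore, at most $4\delta^2/\gamma\le N/4$ indices are not flat. Average~\eqref{eq:flat} over $j$, sum over $t$, and use $\Phi_T\ge-\gamma T/4$. In both cases,
\[
\sum_t\ell_t\ge\frac34\delta T-\frac{\gamma T}4-\frac{\eta T}2\ge\Big(\frac3{32}-\frac{c^{2/3}}4-2c\Big)\gamma^{1/3}T .
\]
A small enough $c$ completes the proof.
\end{proof}

\end{document}
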